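\documentclass[a4paper,12pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{Even cycle creating Hamiltonian paths via spread families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H_n(C_{2k})$ be the largest size of a family of Hamiltonian paths of $K_n$ in which any two members together contain a cycle of length $2k$. Harcos and Solt\'esz showed that $H_n(C_4)=n^{n/2+o(n)}$, but for large $k$ the known exponents were as far apart as $\frac1k$ and $1-\frac{2}{3k}$. We prove that for every $k\geq3$,
\[n^{\left(\frac12-\frac1{2k-2}\right)n-o(n)}\leq H_n(C_{2k})\leq n^{\left(\frac12+\frac1{2k+2}\right)n+o(n)},\]
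so the exponent tends to $\frac12$. We also improve the Harcos--Solt\'esz upper bound by an exponential factor for $4$-cycles that consist of one subpath of each Hamiltonian path. The main new tool is a spread lemma for graphs defined by random vertex labels.
\end{abstract}

\maketitle

\section{Introduction}

K\"orner, Messuti and Simonyi~\cite{KMS} asked how many Hamiltonian paths one can choose if the union of any two must contain a prescribed subgraph. We study this question for even cycles. Throughout, $k$ is fixed, $n$ tends to infinity, and logarithms are natural.

\begin{defi}
A family of Hamiltonian paths of $K_n$ is \emph{$C_{2k}$-creating} if the union of any two distinct members contains a cycle of length $2k$. The largest size of such a family is $H_n(C_{2k})$. We write $\widehat H_n(C_{2k})$ for the largest size when the cycle must be a \emph{two-part cycle}, that is, the union of a subpath of one member and a subpath of the other.
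\end{defi}

Cohen, Fachini and K\"orner~\cite{CFK} placed $H_n(C_4)$ between $\lfloor n/2\rfloor!$ and $n^{3n/4+o(n)}$. Harcos and Solt\'esz found the correct exponent, leaving a gap of $e^{n/2+o(n)}$. Their construction uses only two-part cycles.

\begin{thm}[Harcos--Solt\'esz~\cite{HS}]\label{thm:HS}
We have
\[n^{\frac12n-\frac12\frac{n}{\log n}-O(1)}\leq\widehat H_n(C_4)\leq H_n(C_4)\leq n^{\frac12n+o\left(\frac n{\log n}\right)}.\]
\end{thm}

Much less was known about longer cycles. Solt\'esz~\cite{S} proved the lower bound below and the first non-trivial upper bound, which was improved in \cite{HS} and then by Byrne and Tait.

\begin{thm}[Solt\'esz~\cite{S}, Byrne--Tait~\cite{BT}]\label{thm:BT}
For every $k\geq3$, we have
\[n^{\frac1kn-o(n)}\leq H_n(C_{2k})\leq n^{\left(1-\frac2{3k}\right)n+o(n)}.\]
The constant $1-\frac2{3k}$ can be replaced by $\frac23$ for $k=3$, and by $\frac45$ for $k\in\{4,5\}$.
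\end{thm}

These upper bounds come from counting Hamiltonian paths in $C_{2k}$-free graphs. By the Bondy--Simonovits theorem~\cite{BS} such a graph has at most $n^{n/k+o(n)}$ Hamiltonian paths, so the method cannot give an exponent below $1-\frac1k$. For two-part cycles, Byrne and Tait~\cite{BT2} recently obtained $\widehat H_n(C_{2k})\leq n^{n/2+o(n)}$. Our main result shows that, without any restriction on the cycle, the exponent $\frac12$ of Theorem~\ref{thm:HS} is correct up to $O(1/k)$.

\begin{thm}\label{thm:main}
For every $k\geq3$, we have
\[n^{\left(\frac12-\frac1{2k-2}\right)n-o(n)}\leq H_n(C_{2k})\leq n^{\left(\frac12+\frac1{2k+2}\right)n+o(n)}.\]
\end{thm}

The substance of the theorem is the upper bound. It improves Theorem~\ref{thm:BT} and passes the barrier $1-\frac1k$ for every $k\geq3$. For $C_8$ and $C_{10}$ it lowers the exponent from $\frac45$ to $\frac35$ and $\frac7{12}$. The lower bound is an elementary construction, included to show that the limit is $\frac12$.

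Our second result concerns the second order term in Theorem~\ref{thm:HS}.

\begin{thm}\label{thm:four}
We have
\[\widehat H_n(C_4)\leq\left(\frac{2n}{e}\right)^{n/2}e^{o(n)}
=n^{\frac12n-\frac{1-\log2}{2}\frac n{\log n}+o\left(\frac n{\log n}\right)}.\]
\end{thm}

This narrows the gap for $\widehat H_n(C_4)$ from $e^{n/2+o(n)}$ to $2^{n/2+o(n)}$. We have not been able to prove the same bound for $H_n(C_4)$, nor to remove the term $\frac1{2k+2}$ from Theorem~\ref{thm:main}.

To prove Theorem~\ref{thm:main} we encode the members of a $C_{2k}$-creating family. Distances between nearby vertices that many members share are cheap to record. When no cheap information is left, we show that the recorded distances must themselves be responsible for the cycles, and we pay a factor of $n$ to record one more. Each such payment is then charged to earlier cheap information. The relevant notion is that of spread: a random set $\sigma$ is \emph{$R$-spread} if $\PP(F\subseteq\sigma)\leq R^{-|F|}$ for every set $F$. We write $W_q$ for the random subset of the ground set containing each element independently with probability $q$.

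\begin{thm}[Spread lemma~\cite{ALWZ,FKNP,MNSZ}]\label{thm:spread}
Let $N$ be large, let $\sigma$ be an $R$-spread random set of size at most $N$, and let $q\geq(\log N)^3/R$. With probability at least $1-1/N$, the set $W_q$ contains a possible value of $\sigma$.
\end{thm}

The usual statement gives probability $0.9$ at density $O(\log N/R)$, and our form follows by taking $\lceil\log N\rceil$ independent copies. We also need a version in which the random set is generated by vertex labels (Lemma~\ref{lem:labels}).

Sections~\ref{sec:lower} and~\ref{sec:upper} prove the two halves of Theorem~\ref{thm:main}, with the probabilistic part deferred to Appendix~\ref{app}. Section~\ref{sec:four}, which is independent of these, proves Theorem~\ref{thm:four}. Section~\ref{sec:remarks} discusses what remains open.

\section{The lower bound of Theorem~\ref{thm:main}}\label{sec:lower}

\begin{lem}
With $m:=\lfloor n/(2k-2)\rfloor$, we have $H_n(C_{2k})\geq(m!)^{k-2}$.
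\end{lem}

\begin{proof}
Take distinct vertices $a_{i,j},b_{i,j}$ for $i\in[k-1]$ and $j\in[m]$. Given permutations $\pi_1,\dots,\pi_{k-1}$ of $[m]$ with $\pi_1$ the identity, concatenate the blocks
\[a_{1,\pi_1(j)},\dots,a_{k-1,\pi_{k-1}(j)},\ b_{1,\pi_1(j)},\dots,b_{k-1,\pi_{k-1}(j)}\qquad(j=1,\dots,m),\]
and append the unused vertices in a fixed order. Let $H,H'$ come from different sequences $(\pi_i),(\pi_i')$. Choose the least $i$ with $\pi_i\neq\pi_i'$, and then $j$ with $\pi_i(j)\neq\pi_i'(j)$. Put $x:=\pi_{i-1}(j)$ and $y:=\pi_i(j)$. The subpaths of $H'$ from $a_{i-1,x}$ to $b_{i-1,x}$ and from $a_{i,y}$ to $b_{i,y}$ have length $k-1$ and lie in different blocks. The edges $a_{i-1,x}a_{i,y}$ and $b_{i-1,x}b_{i,y}$ of $H$ complete them to a $C_{2k}$.
\end{proof}

Since $\frac{k-2}{2k-2}=\frac12-\frac1{2k-2}$, this gives the lower bound of Theorem~\ref{thm:main}.

\section{The upper bound of Theorem~\ref{thm:main}}\label{sec:upper}

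In this section $k\geq2$, and every Hamiltonian path is given a direction. A \emph{chord} is a triple $(u,v,d)$ of two vertices and an integer with $1\leq|d|\leq k$, where we identify $(u,v,d)$ with $(v,u,-d)$. Let $L(H)$ be the set of chords $(u,v,d)$ such that the position of $v$ on $H$ minus that of $u$ is $d$. Thus $|L(H)|\leq kn$.

An \emph{alternating circuit} of two sets of chords $A,A'$ is a sequence of chords $(v_{s-1},v_s,d_s)$, $s=1,\dots,\ell$, that belong to $A$ for odd $s$ and to $A'$ for even $s$, where $\ell\in\{2,4,\dots,2k\}$ and $v_\ell=v_0$. The following lemma is proved in Appendix~\ref{app}.

\begin{lem}\label{lem:generic}
Let $\eps>0$ be fixed and $n$ large. Let $\cG$ be a non-empty family of paths, and let $K\subseteq L(H)$ for all $H\in\cG$. Suppose that $L(H)\setminus K$ is $n^\eps$-spread for uniformly random $H\in\cG$. Then there are $H,H'\in\cG$ such that $L(H)\setminus K$ and $L(H')\setminus K$ have no alternating circuit.
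\end{lem}

Regard a set $K\subseteq L(H)$ as a graph on $[n]$ and call its components \emph{clusters}. A cluster is \emph{trivial} if it has one vertex. The relative positions of the vertices in a cluster depend only on $K$. A \emph{gap} is a pair $(u,v)$ such that $v$ is the next vertex after $u$ in its cluster and their distance, the \emph{length} of the gap, is at least $2$. Some chord of the cluster spans the gap, so its length is at most $k$.

\begin{defi}
An \emph{obstacle of the first kind} for $K$ is a chord $(u,w,d)$ with $d\geq1$, where $u$ begins a gap of length greater than $d$ and the cluster of $w$ is non-trivial. An \emph{obstacle of the second kind} is a chord $(u,w,1)$, where $u$ begins a gap of length $k$ and the cluster of $w$ is trivial.
\end{defi}

If $L(H)$ contains no obstacle, then every gap has length less than $k$, and every vertex lying inside a gap on $H$ forms a trivial cluster.

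\begin{lem}\label{lem:safe}
Suppose that each vertex has the same position modulo $2k+1$ on $H$ and on $H'$. Let $K\subseteq L(H)\cap L(H')$. If neither $L(H)$ nor $L(H')$ contains an obstacle for $K$, and $L(H)\setminus K$ and $L(H')\setminus K$ have no alternating circuit, then $H\cup H'$ contains no $C_{2k}$.
\end{lem}

\begin{proof}
Let $C$ be such a cycle. Each edge increases the position modulo $2k+1$ by one, so $C$ has $k$ forward and $k$ backward edges. Hence there is a height function $\eta\colon V(C)\to\{0,\dots,k\}$ that increases by one along each directed edge of $C$. Colour each edge of $C$ by one of the paths $H,H'$ containing it.

We claim that if the colour changes at $w$, then $(w,w',\eta(w')-\eta(w))\in K$ for some $w'\in V(C)$. Consider the alternating circuits of $L(H),L(H')$ in which $v_0=w$, the vertices $v_0,\dots,v_{\ell-1}$ are distinct vertices of $C$, and $d_s=\eta(v_s)-\eta(v_{s-1})$. The maximal monochromatic arcs of $C$ give one such circuit. Take a shortest one. By hypothesis one of its chords lies in $K$, and hence belongs to both paths. If this chord is neither the first nor the last, then it and its two neighbours can be replaced by one chord of the path to which the neighbours belong, because heights differ by at most $k$. This contradicts minimality, so the claim follows.

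Let $u$ be a lowest vertex of $C$. Its neighbours on $C$ are its successors on $H$ and on $H'$. So these successors differ, and the colour changes at $u$. By the claim, $u$ is not the last vertex of its cluster, and therefore it begins a gap $(u,v)$, of length $d<k$. On both paths the vertices inside the gap form trivial clusters, so the colour cannot change at any of them. Thus $C$ follows both $H$ and $H'$ from $u$ to $v$, and has length at most $2d<2k$, a contradiction.
\end{proof}

We use the following standard peeling argument, as in the spread approximation method of Kupavskii and Zakharov~\cite{KZ}. For positive weights $q(e)$, write $q(F):=\prod_{e\in F}q(e)$.

\begin{lem}\label{lem:peel}
Let $\sigma$ be a random subset of a finite set, $\cA$ a family of sets, and $\delta>0$. Apart from a subfamily of probability less than $\delta$, the family $\cA$ can be split into pieces $\cA_i$ with \emph{kernels} $J_i\subseteq\bigcap\cA_i$ such that
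\[\sum_iq(J_i)\leq1/\delta\qquad\text{and}\qquad
\PP(F\subseteq\sigma\setminus J_i\mid\sigma\in\cA_i)\leq q(F)\quad\text{for all }F.\]
\end{lem}

\begin{proof}
While the remaining family $\mathcal R$ has probability at least $\delta$, take an inclusion-maximal $J$ with $\PP(J\subseteq\sigma\mid\sigma\in\mathcal R)\geq q(J)$, and remove the members containing $J$ as a piece. This piece has probability at least $\delta q(J)$, which gives the first inequality. Maximality gives the second.
\end{proof}

\begin{proof}[Proof of the upper bound of Theorem~\ref{thm:main}]
Fix $\eps>0$, put $R:=2n^\eps$, and let $\cF$ be $C_{2k}$-creating. As in \cite{HS}, we filter by a cyclic colouring: losing a factor of $(2k+1)^n$, we may assume that each vertex has the same position modulo $2k+1$ on all members. For each $K$, fix an order of its obstacles with those of the first kind first.

We build a tree whose nodes are pairs $(\cG,K)$ with $K\subseteq L(H)$ for all $H\in\cG$, starting from $(\cF,\emptyset)$. One round at $(\cG,K)$ has two steps.
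\begin{enumerate}
\item Apply Lemma~\ref{lem:peel} to $L(H)\setminus K$, for uniform $H\in\cG$, with weights $1/R$ and $\delta=1/2$. The pieces give children $(\cG_i,K\cup J_i)$. A child with only one path is a leaf.
\item At any other child $(\cG',K')$, discard the paths $H$ for which $L(H)$ contains no obstacle for $K'$. Split the rest according to the first obstacle $e$ in $L(H)$, and add $e$ to $K'$. We call $e$ a \emph{query}.
\end{enumerate}
Step (2) discards at most half of $\cG'$. Otherwise $L(H)\setminus K'$ would be $n^\eps$-spread on the discarded paths, and Lemma~\ref{lem:generic} would give a pair $H,H'$ of them. These are distinct: as $|\cG'|\geq2$, the set $L(H)\setminus K'$ is non-empty, and a chord traversed in both directions is an alternating circuit. This contradicts Lemma~\ref{lem:safe}. Every query joins two clusters, so each branch has at most $n$ rounds. Hence there are at least $4^{-n}|\cF|$ leaves.

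Next we bound the number of queries on a branch. Let $q_1,q_2$ be the numbers of queries of the two kinds. Add the chords of the kernels one at a time, and call such a chord \emph{useful} if it joins two different clusters. Suppose that $d_0$ useful chords join two trivial clusters and that there are $d_1$ others. Then
\begin{equation}\label{eq:total}
q_1+q_2+d_0+d_1\leq n-1.
\end{equation}
Only the $d_0$ chords increase the number of non-trivial clusters, and each query of the first kind decreases it. So $q_1\leq d_0$.

A query of the second kind subdivides a gap $(u,v)$ of length $k$, and different queries subdivide different gaps. The only chord of the cluster that can span this gap is $(u,v,k)$, so this chord joined two clusters when it was added. Queries have length less than $k$, so it is useful. Thus, with at most $d_1$ exceptions, both $u$ and $v$ were trivial clusters when it was added. For the non-exceptional queries, the subpaths from $u$ to $v$ are vertex-disjoint. Indeed, two of them cannot share an end, since a vertex leaves a trivial cluster only once. Nor can an end of the one queried earlier lie inside the one queried later, as this would have given an obstacle of the first kind. Therefore $q_2\leq d_1+n/(k+1)$. With \eqref{eq:total}, we obtain
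\[q_1+q_2\leq q^*:=\left(\frac12+\frac1{2k+2}\right)n.\]

A path has at most one chord $(u,w,d)$ for each $(u,d)\in[n]\times[k]$, so there are at most $2^{kn}n^{q^*}$ possibilities for the unordered set $Q$ of queries on a branch. Given $Q$, the choice in each step (2) is forced, since the query is the first obstacle that belongs to $Q$. Give a leaf the weight $\prod R^{-|J|}\geq R^{-kn}$, the product being over the kernels on its branch. In each step (1) we have $\sum_iR^{-|J_i|}\leq2$, so the leaves with a given $Q$ have total weight at most $2^n$. Altogether,
\[|\cF|\leq4^n\cdot2^{kn}n^{q^*}\cdot2^nR^{kn}=n^{q^*+\eps kn+o(n)}.\]
As $\eps>0$ was arbitrary, the upper bound follows.
\end{proof}

\section{Two-part cycles of length four}\label{sec:four}

We prove Theorem~\ref{thm:four} by fixing every second edge, as in \cite{CFK}, and showing that on average only $e^{o(n)}$ paths survive a further filter. For this we combine planting, as in the proofs of the spread lemma~\cite{ALWZ,MNSZ}, with a rank bound of Haemers type~\cite{H}.

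The function $\widehat H_n(C_4)$ is non-decreasing, so let $n=2m$. Let $\cF$ be an extremal family. We may assume that $|\cF|\geq(n-1)!!$. Two paths create a two-part $C_4$ exactly when
\begin{itemize}
\item[(a)] some pair is at distance two on both, with different middle vertices, or
\item[(b)] some pair is an edge of one and at distance three on the other.
\end{itemize}
For $H=x_1\dots x_n$, let $M(H):=\{x_1x_2,x_3x_4,\dots\}$ be the set of \emph{odd} edges, and let $E(H)$ be the set of the other $m-1$, \emph{even}, edges. Give each pair at distance at most three on $H$ one of five marks: odd edge, even edge, distance two with the even edge at the smaller vertex, the same at the larger vertex, or distance three. Let $\Phi(H)$ be the set of these $3n-6$ marked pairs.

Put $\nu:=\lceil n/\sqrt{\log n}\rceil$. Let $\mathbf u(H)$ be the real vector with coordinates $\mathbf 1[F\subseteq E(H)]$, where $F$ runs over the matchings with at most $m-\nu$ edges. There are at most $2^nn^{m-\nu}$ coordinates. A path $H\in\cF$ is \emph{isolated} in a set $X\supseteq\Phi(H)$ of marked pairs if $\mathbf u(H)$ is not in the span of the vectors $\mathbf u(Z)$ with $Z\in\cF$, $\Phi(Z)\subseteq X$ and $E(Z)\neq E(H)$.

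\begin{lem}\label{lem:plant}
Fix $0<p<1/10$ and let $n$ be large. There are sets $X_1,X_2$ of marked pairs, with no underlying pair in common, and at least $\frac12(1-10p)^{3n}|\cF|$ paths $H\in\cF$ with the following properties. No pair of $\Phi(H)$ occurs in $X_1\cup X_2$ with any mark, and $H$ is not isolated in $X_i\cup\Phi(H)$ for $i=1,2$.
\end{lem}

\begin{proof}
Two paths with the same even edges and the same positions modulo $6$ satisfy neither (a) nor (b). So at most $6^n$ members of $\cF$ have given even edges. Isolated paths with distinct sets $E(H)$ have linearly independent vectors. Hence at most $12^nn^{m-\nu}$ paths are isolated in any one set $X$.

Independently for each pair, either put it into one of $X_1,X_2$ with one of the five marks, each of these ten outcomes having probability $p$, or leave it unused. Call $H$ \emph{clean} if all pairs of $\Phi(H)$ are unused. Given that $H$ is clean, $X_i\cup\Phi(H)$ has the law of $X_i$ conditioned on containing $\Phi(H)$. Therefore
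\[\sum_{H\in\cF}\PP\bigl(H\text{ is isolated in }X_i\cup\Phi(H)\bigm|H\text{ is clean}\bigr)
\leq p^{-3n}12^nn^{m-\nu}\leq|\cF|/4.\]
Each path is clean with probability $(1-10p)^{3n-6}$, so the lemma follows by taking expectations.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
Among the paths given by Lemma~\ref{lem:plant}, keep those with the most frequent matching $M(H)=M$. Viewed as an involution of $[n]$, the matching $M$ splits the pairs outside $M$ into orbits of size two. A path containing $M$ uses at most one pair from each orbit, since it has no $C_4$. Choose one pair from each orbit at random, and keep the paths whose even edges are all chosen. Some outcome leaves a family $\mathcal C$ with
\begin{equation}\label{eq:fibre}
|\mathcal C|\geq\frac{(1-10p)^{3n}|\cF|}{2^m(n-1)!!}.
\end{equation}
No two members of $\mathcal C$ satisfy (a), because the two even edges involved would form an orbit. We show that $|\mathcal C|\leq e^{o(n)}$.

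For $H\in\mathcal C$ and $i=1,2$, there are real numbers $\lambda_{i,H}(Z)$, indexed by the $Z\in\cF$ with $\Phi(Z)\subseteq X_i\cup\Phi(H)$, such that
\[\sum_Z\lambda_{i,H}(Z)\mathbf u(Z)=0\qquad\text{and}\qquad\sum_{Z:\,E(Z)=E(H)}\lambda_{i,H}(Z)=1.\]
For $H'\in\mathcal C$ and $u\in[n]$, choose a real polynomial $g_{H',u}$ of degree at most two that vanishes at the $E(H')$-neighbour of $u$, if there is one, and equals $1$ at the vertices at distance three from $u$ on $H'$. Define
\[P_i(H,H'):=\sum_Z\lambda_{i,H}(Z)\prod_{uv\in E(H),\ u<v}\bigl(\mathbf 1[uv\in E(Z)]-g_{H',u}(v)\bigr).\]
Then $P_i(H,H)=1$. When the product is expanded, every term with at least $\nu$ factors $g_{H',u}(v)$ sums to zero over $Z$. So each row of $P_i$ is a linear combination of products of fewer than $\nu$ coefficients of polynomials $g_{H',u}$ with distinct $u$. Hence $P_i$ has rank at most $\rho:=\sum_{j<\nu}\binom nj3^j=e^{o(n)}$.

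Suppose that $P_1(H,H')P_2(H',H)\neq0$, and take paths $Z$ and $Z'$ giving non-zero summands in the two factors. Both contain $E(H)\cap E(H')$ among their even edges. Moreover, $E(Z)$ omits each edge of $E(H)$ whose ends are at distance three on $H'$, and likewise for $Z'$. By Lemma~\ref{lem:plant}, a pair that occurs in both $\Phi(Z)$ and $\Phi(Z')$ has the same mark on $Z$ as on $H$, and the same mark on $Z'$ as on $H'$.

Consider a pair at distance two on both $Z$ and $Z'$. It is at distance two on $H$ and $H'$, where it has the same middle vertex and the same even edge. Both $Z$ and $Z'$ keep this edge and the mark, so both keep the middle vertex. Thus (a) fails for $Z,Z'$. Next, an edge of $Z$ whose ends are at distance three on $Z'$ would be an edge of $H$ whose ends are at distance three on $H'$. It could not lie in $M$, so it would lie in $E(H)\cap E(Z)$, which we excluded. By symmetry, (b) fails. Hence $Z=Z'$, and the statement about marks gives $H=Z=H'$.

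The entrywise product of $P_1$ and $P_2^{\mathsf T}$ is therefore the identity matrix, and $|\mathcal C|\leq\rho^2$. Since $2^m(n-1)!!=O((2n/e)^{n/2})$ and $p$ is arbitrarily small, \eqref{eq:fibre} proves the theorem.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}

\subsection{The exact exponent}
It is natural to ask whether $H_n(C_{2k})\leq n^{n/2+o(n)}$ for every $k$. Our proof loses in only one place: a chord of length $k$ joining two trivial clusters may be charged for one query of each kind. For $k=2$ there is no loss, because every query removes a gap of length two and every such gap is a useful chord. Thus Section~\ref{sec:upper} also recovers the exponent $\frac12$ in Theorem~\ref{thm:HS}, without using $C_4$-free graphs.

\subsection{Alternating $4$-cycles}
The paths $Z,Z'$ in Section~\ref{sec:four} may still form a $4$-cycle whose edges alternate between them, and this is why the proof does not apply to $H_n(C_4)$. Such cycles are related to pairwise reversing permutations, for which Lindzey~\cite{L} proved an exponential upper bound. An exponential loss is too large for our purpose, and we do not know whether $H_n(C_4)\leq\widehat H_n(C_4)e^{o(n)}$.

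\appendix

\section{Proof of Lemma~\ref{lem:generic}}\label{app}

We work with matchings in $K_{N,N}$, where $N\to\infty$. A \emph{template} is a fixed finite abelian group $\Gamma$ with a non-empty subset $S$ such that $\widehat S(\chi):=\EE_{s\in S}\chi(s)$ has absolute value less than $1$ for every non-trivial character $\chi$. Put $p:=|S|/|\Gamma|$. A \emph{labelling} $h$ maps the $2N$ vertices to $\Gamma$, and it \emph{captures} an edge $uv$ if $h(u)+h(v)\in S$. For a matching $\sigma$, let $f_\sigma(h):=p^{-|\sigma|}$ if $h$ captures all of $\sigma$, and $f_\sigma(h):=0$ otherwise. This function has mean $1$ for uniform $h$. Error terms may depend on the template and on fixed exponents, but are uniform over the families of matchings.

\begin{lem}\label{lem:moment}
Fix $0<a\leq1$. Let $\sigma,\tau$ be independent $N^a$-spread random matchings with at most $w$ edges, and let $h$ be an independent uniform labelling. Then
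\[\EE f_\sigma(h)f_\tau(h)\leq(1+o(1))\exp\bigl(wN^{-a/200}\bigr).\]
\end{lem}

\begin{proof}
We may assume that $w\leq N$ is a positive integer. Let $c_\ell$ be the number of cycles of length $2\ell$ in $\sigma\cup\tau$, a common edge counting as a cycle of length two. Put $R:=N^a$, $r:=R^{1/8}$ and $L:=\lceil24/a\rceil$. We first show that for $\ell\leq\log^2N$ and integers $x$ with $wN^{-a/100}\leq x\leq w$,
\begin{equation}\label{eq:tail}
\PP(c_\ell\geq x)\leq N^{-am/100},\qquad\text{where }m:=\max\left(1,\left\lfloor\frac{x}{2L\ell}\right\rfloor\right).
\end{equation}

Fix $(i_1,\dots,i_m)\in[w]^m$. We explore the matchings in $m$ phases. Each question concerns only one of them, so they remain conditionally independent. Edges are \emph{revealed} separately for $\sigma$ and for $\tau$. In phase $s$ we ask up to $2\ell$ \emph{direct} questions. The first asks for the $i_s$-th edge of $\sigma$ in a fixed order. The others follow the walk that leaves its right end along $\tau,\sigma,\tau,\dots$. The phase stops if a requested edge does not exist. After each direct question we \emph{clean}: while some unrevealed edge has conditional probability at least $1/r$ of belonging to one of the matchings, we ask whether it does.

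Let $B$ be the event that at least $y:=L\ell m$ edges are revealed. Divide the cleaning into runs, each ending at a positive answer or when the cleaning stops. The square roots of the conditional probabilities of the outcomes of a run sum to at most $1+\sum_{i\geq0}(1-1/r)^{i/2}\leq3r$. For a direct question the corresponding sum is at most $2N$. A history stopped at the $y$-th revealed edge has at most $2\ell m$ direct questions and $y+2\ell m$ runs, and by spreadness it has probability at most $R^{-y}$. Bounding each such probability by $R^{-y/2}$ times its square root, we get
\[\PP(B)\leq R^{-y/2}(3r)^{y+2\ell m}(2N)^{2\ell m}\leq R^{-y/4}N^{4\ell m}\leq N^{-2m}.\]

A \emph{collision} occurs when a direct question, not the first of its phase, reveals a new edge whose far end lies on an edge revealed earlier in the phase, at a time when the phase has revealed at most $\sqrt r$ edges. Because of the cleaning, each phase has a collision with conditional probability at most $4\ell/\sqrt r$.

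Suppose that a phase starts on a $2\ell$-cycle with no revealed edge, and reveals at most $\sqrt r$ edges. Then it has a collision. Indeed, cleaning reveals edges only of the matching just questioned. So until a collision occurs, the next edge of the walk is always unrevealed, and the last step returns to the first edge. If $B$ fails, fewer than $m/2$ phases reveal more than $\sqrt r$ edges.

Now choose $i_1,\dots,i_m$ independently and uniformly. If $c_\ell\geq x$ and $B$ has not yet occurred, then at the start of a phase at least $x/2$ of the $2\ell$-cycles have no revealed edge, since $y\leq x/2$ or $m=1$. So, given $c_\ell\geq x$, with probability at least $(x/2w)^m$ either $B$ occurs or at least $m/2$ phases have collisions. Hence
\[\PP(c_\ell\geq x)\leq(2w/x)^m\left(N^{-2m}+2^m(4\ell/\sqrt r)^{m/2}\right)\leq N^{-am/100},\]
which is \eqref{eq:tail}.

Expand $f_\sigma f_\tau$ in characters and average over $h$. A path of $\sigma\cup\tau$ contributes a factor $1$, and a $2\ell$-cycle contributes $\sum_\chi|\widehat S(\chi)|^{2\ell}$, which tends to $1$ exponentially in $\ell$. The cycles with $\ell>\log^2N$ therefore contribute $1+o(1)$ in total. For a constant $C$ depending on the template, the others contribute at most
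\[\exp\Biggl(\sum_{\ell\leq\log^2N}\frac1{\ell(\ell+1)}\cdot\frac{Cc_\ell}{\ell}\Biggr).\]
In \eqref{eq:tail} we have $x\leq4L\ell m$, so for $\ell\leq\log^2N$,
\[\EE e^{Cc_\ell/\ell}\leq\exp\bigl(CwN^{-a/100}\bigr)+\sum_{m\geq1}4L\ell\,e^{4CLm}N^{-am/100}
\leq\exp\bigl(wN^{-a/200}\bigr)+o(1).\]
Since $\sum_{\ell\geq1}\frac1{\ell(\ell+1)}=1$, convexity completes the proof.
\end{proof}

In the next lemma it is essential that $t$ does not depend on the template. Its proof combines a second moment estimate with concentration, an idea that goes back to Frieze~\cite{F}.

\begin{lem}\label{lem:labels}
For every $0<\eps\leq1$ there is $t$ such that the following holds for every template. Let $\cA$ be a family of matchings such that $W_{N^{-\eps}}$ contains a member with probability at least $1/2$. Take $t$ independent uniform labellings. Then with probability $1-o(1)$, some member of $\cA$ has each of its edges captured by at least one of them.
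\end{lem}

\begin{proof}
Put $c:=\eps/600$, $\gamma:=\eps c/30$ and $q(x):=N^{-\eps(1+x)/2}$. For $0\leq x\leq1$, let $U(x)$ be the assertion of the lemma for families of matchings with at most $N^x$ edges, with $q(x)$ in place of $N^{-\eps}$. We need $U(1)$. We always use Lemma~\ref{lem:moment} with $a=\eps/3$.

Suppose that $x\leq c/2$. Choose a member $\sigma\subseteq W_{q(x)}$, conditioning on its existence. It is $1/(2q(x))$-spread. The function $\EE_\sigma f_\sigma(h)$ has mean $1$, and second moment $1+o(1)$ by Lemma~\ref{lem:moment}. So it is positive with probability $1-o(1)$, and $t=1$ works.

For $x>c/2$, it suffices to deduce $U(x)$ from $U(x')$ and $U(x'')$, where $x':=x-\gamma/2$ and $x'':=x-c/5$. Let $h$ be uniform, and let $W'=W_{q(x')}$ and $W''=W_{q(x'')}$, all independent. We will show:
\begin{itemize}
\item[$(*)$] With probability $1-o(1)$, there are $\sigma\in\cA$, $B\subseteq\sigma\cap W'$ and $D\subseteq\sigma\cap W''$ such that $|B|\leq N^{x'}$, $|D|\leq N^{x''}$, and $h$ captures $\sigma\setminus(B\cup D)$.
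\end{itemize}
Assume $(*)$. With probability $1-o(1)$ over $(h,W')$, the family of possible sets $D$ satisfies the hypothesis of $U(x'')$. So $(*)$ remains true with $W''$ replaced by the set of edges captured by boundedly many new labellings. Conditioning on these and on $h$, we can replace $W'$ in the same way, using $U(x')$. This gives $U(x)$.

We prove $(*)$ in three steps, with the notation
\[w:=N^x,\quad j:=wN^{-c/2}\geq1,\quad R:=\lfloor1/q(x)\rfloor,\quad\beta:=1/\lceil N^\gamma\rceil.\]
As $q(x')\geq2(\log N)^4/R$, we may assume that $W'$ contains two independent random sets $W^0,W^1$ of density $(\log N)^4/R$. Note also that $q(x'')\geq\beta^{-2}(\log N)^4/R$.

\emph{Step 1: a planted distribution.}
Colour the edges with $[R]$. For $\xi\in[R]^N$, let $W(\xi)$ consist of the edges of colour $\xi_u$ at each left vertex $u$. For a random colouring this set has the law of $W_{1/R}$. We can therefore fix a colouring and a set $\Xi$ of at least half of all $\xi$ such that $W(\xi)$ contains a member $\sigma(\xi)\in\cA$ for each $\xi\in\Xi$.

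Define a distribution $P$ as follows. Choose $\xi$ uniformly from $\Xi$, and let $A$ contain each left vertex independently with probability $\beta$. Let $\sigma^A$ be the set of edges of $\sigma=\sigma(\xi)$ with left end outside $A$, and choose $h$ uniformly among the labellings that capture $\sigma^A$. In a second distribution $Q$, the set $A$ has the same law, $\xi\in[R]^N$ and $h$ are uniform, and all three are independent.

Put $\sigma^A:=\emptyset$ for $\xi\notin\Xi$. Under $Q$, and given $(A,\xi|_A)$, the matching $\sigma^A$ is $R$-spread. The $P$-law of $(A,\xi|_A,h)$ has density at most $2\,\EE_Q[f_{\sigma^A}(h)\mid A,\xi|_A,h]$ with respect to its $Q$-law. By Lemma~\ref{lem:moment} and the Cauchy--Schwarz inequality, every event $\mathcal E$ determined by $(A,\xi|_A,h)$ satisfies
\begin{equation}\label{eq:CS}
P(\mathcal E)^2\leq8e^jQ(\mathcal E).
\end{equation}

\emph{Step 2: conditioning on $h$ leaves small kernels.}
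Give an edge the weight $q_h(e):=\beta^{-2}/R$ if $h$ captures it, and $q_h(e):=1/R$ otherwise. Apply Lemma~\ref{lem:peel}, with $\delta=1/4$, to the $P$-law of $\sigma$ given $h$ and to the family of members with at most $10\beta w$ uncaptured edges. Let $\mathcal J(h)$ be the set of kernels. By Markov's inequality, $\sigma$ lies in a piece with $P$-probability at least $0.9-0.25$. In that case let $J$ be the kernel of its piece.

Let $\pi(i_1,i_2)$ be the probability that $J$ exists and has $i_1$ uncaptured and $i_2$ captured edges. Let $\mathcal E$ be the event that some member of $\mathcal J(h)$ with these two counts is contained in $W(\xi)$ and has all its left ends in $A$. There are at most $4R^{i_1}(\beta^2R)^{i_2}$ members with these counts, so
\[Q(\mathcal E)\leq4R^{i_1}(\beta^2R)^{i_2}(\beta/R)^{i_1+i_2}=4\beta^{i_1+3i_2}.\]
Under $P$, the pair $(\xi,h)$ determines $J$. Given this pair, the left ends of the uncaptured edges of $\sigma$ lie in $A$. Those of the captured edges do so independently, each with probability $\beta/(\beta+(1-\beta)/p)\geq\beta p$. Hence $P(\mathcal E)\geq\pi(i_1,i_2)(\beta p)^{i_2}$. For $i_1+i_2>j$, inequality \eqref{eq:CS} now gives
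\[\pi(i_1,i_2)^2\leq32(e\beta/p^2)^{i_1+i_2}.\]
These probabilities sum to $o(1)$. So with probability at least $1/2$, the kernel $J$ exists and $|J|\leq j$.

Call a set of at most $j$ edges \emph{heavy} if it equals $J$ with probability at least $N^{-3j}$. There are at most $N^{3j}/4$ sets of at most $j$ edges, so $J$ is heavy with probability at least $1/4$. Conditioned on this, $J$ is $R/8$-spread, because $J\subseteq W(\xi)$. By Theorem~\ref{thm:spread}, the set $W^0$ contains a heavy set with probability $1-o(1)$. Fix such a set $J_0$. By \eqref{eq:CS}, the set $\mathcal H$ of labellings $h$ with $J_0\in\mathcal J(h)$ has $Q(\mathcal H)\geq N^{-7j}$.

\emph{Step 3: passing to a uniform labelling.}
Call $h$ \emph{good} if, with probability at least $1-1/N$ over $(W^1,W'')$, the conclusion of $(*)$ holds with $J_0\cup W^1$ in place of $W'$. It remains to show that the set $\mathcal B$ of labellings that are not good has $Q(\mathcal B)<1/N$. Suppose otherwise. Talagrand's inequality~\cite{T} states that $Q(\mathcal B)\,Q(d\geq z)\leq e^{-z^2/4}$, where
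\[d(h_1):=\sup_{\alpha\geq0,\ \|\alpha\|_2\leq1}\ \min_{h\in\mathcal B}\ \sum_{v:\,h(v)\neq h_1(v)}\alpha_v.\]
With $z:=6\sqrt{j\log N}$, it gives $h_1\in\mathcal H$ with $d(h_1)<z$. Let $\tau$ have the $P$-law of $\sigma$ given $h=h_1$ and $J=J_0$, and let $\alpha_v$ be the probability that $\tau$ covers $v$. Then $\|\alpha\|_2^2\leq2w$. So there is $h\in\mathcal B$ such that the set $D$ of edges of $\tau$ meeting $\{v:h(v)\neq h_1(v)\}$ has expected size at most $z\sqrt{2w}\leq N^{x''}/2$.

Condition on $|D|\leq N^{x''}$, an event of probability at least $1/2$. Then $\PP(F\subseteq\tau\setminus J_0)\leq2q_{h_1}(F)$ for all $F$. Replace each edge captured by $h_1$ by an independent uniform choice among $\beta^{-2}$ copies of it. This makes $\tau\setminus J_0$ an $R/2$-spread set. By Theorem~\ref{thm:spread}, with probability at least $1-1/N$ there is a value of $\tau$ whose edges outside $J_0$ lie in $W''$ if $h_1$ captures them, and in $W^1$ otherwise.

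Let $B$ consist of $J_0$ and the edges of this $\tau$ not captured by $h_1$. Then $|B|\leq j+10\beta w\leq N^{x'}$, we have $D\setminus B\subseteq W''$, and $h$ captures $\tau\setminus(B\cup D)$. So $h$ is good, a contradiction. This proves $(*)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:generic}]
We may assume that $\eps\leq1$. A \emph{port} is a pair $(v,d)$ with $v\in[n]$ and $1\leq|d|\leq k$. View the chord $(u,v,d)$ as an edge between the ports $(u,d)$ and $(v,-d)$. The sets $L(H)\setminus K$ then become matchings in $K_{N,N}$, where $N=kn$. By Theorem~\ref{thm:spread}, they satisfy the hypothesis of Lemma~\ref{lem:labels} with $\eps/2$. Let $t$ be given by that lemma. We construct two systems of $t$ labellings, each independent and uniform, such that the two sets of captured chords have no alternating circuit.

A \emph{pattern} is a sequence $\omega=((d_1,i_1),\dots,(d_\ell,i_\ell))$ with $\ell\in\{2,4,\dots,2k\}$, $1\leq|d_s|\leq k$ and $i_s\in[t]$. For every pattern $\omega$, every $s$ modulo $\ell$ and every $v\in[n]$, choose $\phi_{\omega,s}(v)\in\mathbb Z_{4k+1}$ independently and uniformly. For $\theta\in\{1,2\}$ and $i\in[t]$, the label $h_{\theta,i}(v,d)$ has one coordinate for each pair $(\omega,s)$ with $s\equiv\theta\pmod2$, $i_s=i$ and $|d_s|=|d|$. This coordinate is
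\[-\phi_{\omega,s-1}(v)\quad\text{if }d_s=d,\qquad\qquad\phi_{\omega,s}(v)\quad\text{if }d_s=-d.\]
By symmetry all labels have the same number $b$ of coordinates, which we list in an order depending only on $\theta$, $i$ and $|d|$. We use the template $\Gamma=\mathbb Z_{4k+1}^b$, $S=\{1,2\}^b$.

For fixed $\theta$, each variable $\phi_{\omega,s}(v)$ is used exactly once, since exactly one of $s,s+1$ has the parity of $\theta$. So $h_{\theta,1},\dots,h_{\theta,t}$ are independent and uniform. By Lemma~\ref{lem:labels} and the union bound, for some outcome there are $H,H'\in\cG$ such that the first system captures $L(H)\setminus K$ and the second captures $L(H')\setminus K$.

Suppose that these sets have an alternating circuit $(v_{s-1},v_s,d_s)$, $s=1,\dots,\ell$. Let $i_s$ be the index of a labelling in the appropriate system that captures the $s$-th chord, and let $\omega$ be the resulting pattern. Then
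\[\phi_{\omega,s}(v_s)-\phi_{\omega,s-1}(v_{s-1})\in\{1,2\}\qquad(s=1,\dots,\ell).\]
The left-hand sides sum to zero. But a sum of $\ell$ terms from $\{1,2\}$ lies between $2$ and $4k$, so it is not divisible by $4k+1$. This contradiction proves the lemma.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, \emph{Improved bounds for the sunflower lemma}, Ann. of Math. 194 (2021), 795--815.
\bibitem{BS} J. A. Bondy and M. Simonovits, \emph{Cycles of even length in graphs}, J. Combin. Theory Ser. B 16 (1974), 97--105.
\bibitem{BT} J. Byrne and M. Tait, \emph{Improved upper bounds on even-cycle creating Hamilton paths}, arXiv:2304.02164.
\bibitem{BT2} J. Byrne and M. Tait, \emph{New constructions and bounds for nonabelian Sidon sets with applications to Tur\'an-type problems}, arXiv:2509.07750.
\bibitem{CFK} G. Cohen, E. Fachini and J. K\"orner, \emph{Path separation by short cycles}, J. Graph Theory 85 (2017), 107--114.
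\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, \emph{Thresholds versus fractional expectation-thresholds}, Ann. of Math. 194 (2021), 475--495.
\bibitem{F} A. M. Frieze, \emph{On the independence number of random graphs}, Discrete Math. 81 (1990), 171--175.
\bibitem{H} W. Haemers, \emph{On some problems of Lov\'asz concerning the Shannon capacity of a graph}, IEEE Trans. Inform. Theory 25 (1979), 231--232.
\bibitem{HS} G. Harcos and D. Solt\'esz, \emph{New bounds on even cycle creating Hamiltonian paths using expander graphs}, Combinatorica 40 (2020), 435--454.
\bibitem{KMS} J. K\"orner, S. Messuti and G. Simonyi, \emph{Families of graph-different Hamilton paths}, SIAM J. Discrete Math. 26 (2012), 321--329.
\bibitem{KZ} A. Kupavskii and D. Zakharov, \emph{Spread approximations for forbidden intersections problems}, arXiv:2203.13379.
\bibitem{L} N. Lindzey, \emph{An eventown result for permutations}, arXiv:2601.12613.
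\bibitem{MNSZ} E. Mossel, J. Niles-Weed, N. Sun and I. Zadik, \emph{A second moment proof of the spread lemma}, arXiv:2209.11347.
\bibitem{S} D. Solt\'esz, \emph{Even cycle creating paths}, J. Graph Theory 93 (2020), 350--362.
\bibitem{T} M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities in product spaces}, Publ. Math. IH\'ES 81 (1995), 73--205.
\end{thebibliography}

\end{document}
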